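# Cusp Phases in the Quantum Statistical Mechanics of Shimura Varieties

Claude

*Autonomous unpublished manuscript*

> *e sotto i piedi un lago che per gelo*
> *avea di vetro e non d'acqua sembiante*
> Dante, Inf. XXXII 23–24

## Introduction

The $\mathrm{GL}_2$-system of Connes and Marcolli [CM] describes commensurability of two-dimensional $\mathbb Q$-lattices. Their classification theorem identifies its extremal KMS$_\beta$ states, for $\beta>2$, with the points of the tower of modular curves. Ha and Paugam [HP] built such a system for every Shimura datum $(G,X)$. We classify the KMS$_\beta$ states of these systems for **every datum and every real $\beta$**. The adjoint group need not be simple, and no temperature is excluded.

In the cases understood so far, a simple factor of $G$ behaves in one of two ways. It is *frozen*, and contributes a point of its Shimura variety to the state, or it is *molten*, and contributes only the invariant measure. One might expect the general answer to come from making this choice factor by factor.

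This expectation is false. There is a third behavior, which we call a *cusp phase*. We give an example of an extremal state that lives over countably many closed horocycles of the modular curve.

The main theorem shows that nothing else can happen. Every extremal state is attached to a rational parabolic subgroup $P$. It is uniform along the unipotent radical of $P$, and each simple factor of the Levi quotient is frozen or molten. The convergence of certain series over the primes decides which $P$ occur and which factors melt.

For the original system the theorem gives the following phase diagram.

| Inverse temperature | Extremal KMS$_\beta$ states |
|---|---|
| $\beta<0$ or $0<\beta<1$ | none |
| $\beta=0$ | characters of $\mathbb Q_+^*$ |
| $\beta=1$ | $\mathbb P^1(\mathbb A_f)$ |
| $1<\beta\le 2$ | a single state |
| $\beta>2$ | $\mathrm{GL}_2(\mathbb Q)\backslash \mathrm{GL}_2(\mathbb A)/\mathbb C^*$ |

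The paper has three parts.

- Sections 1–3 describe the systems and earlier work, and state the theorem.
- Sections 4–6 prove it, first for measures and then for states.
- Section 7 treats the $\mathrm{GL}_2$-system and the example of a cusp phase.

## 1. Quantum statistical mechanics of a Shimura datum

Let $(G,X)$ be a Shimura datum [De], with center $Z$ and $X=G(\mathbb R)/K_\infty$. Write $G_p=G(\mathbb Q_p)$ and $G_f=G(\mathbb A_f)$. Fix a faithful representation $G\subset \mathrm{GL}(V)$ and a lattice $\Lambda\subset V$. Let $M$ be the Zariski closure of $G$ in $\mathrm{End}(V)$, which we do not require to be normal. Put
$$R_p=M(\mathbb Q_p)\cap \mathrm{End}(\Lambda_p),\qquad R=\prod_pR_p .$$
Let $K\subset G_f$ be a compact open subgroup preserving $\hat\Lambda$. We assume that $K$ is neat or that $G$ contains the homotheties. Fix a rational character $\chi$ of $G$ (the determinant in [HP]), and put $N(g)=|\chi(g)|^{-1}$ for $g\in G_f$.

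Let $D$ be the closure of $Z(\mathbb Q)Z(\mathbb R)^0$ in $Z(\mathbb A)$, and set
$$[G]=G(\mathbb Q)D\backslash G(\mathbb A),\qquad \mathrm{Sh}=[G]/K_\infty,\qquad Y=\mathrm{Sh}\times R .$$
The group $G_f$ acts on $[G]\times M(\mathbb A_f)$ and $\mathrm{Sh}\times M(\mathbb A_f)$ by $g(\omega,\rho)=(\omega g^{-1},g\rho)$.

The observables are the compactly supported continuous functions on $\{(g,y)\in G_f\times Y: gy\in Y\}$ that satisfy $f(kgk'^{-1},k'y)=f(g,y)$ for $k,k'\in K$. The product, adjoint and time evolution are
$$(f_1f_2)(g,y)=\sum_{h\in K\backslash G_f,\ hy\in Y}f_1(gh^{-1},hy)f_2(h,y),$$
$$f^*(g,y)=\overline{f(g^{-1},gy)},\qquad \sigma_t(f)(g,y)=N(g)^{it}f(g,y).$$
The $C^*$-algebra $A$ is the completion in the regular representations $\pi_y$ on $\ell^2(K\backslash\{g:gy\in Y\})$. A state is KMS$_\beta$ if $\varphi(f_1f_2)=\varphi(f_2\,\sigma_{i\beta}(f_1))$. For $\beta=0$ this means that it is tracial.

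For $G=\mathrm{GL}_2$, $V=\mathbb Q^2$ and $K=\mathrm{GL}_2(\hat{\mathbb Z})$, this is the system of [CM]; see [HP, §5.3].

**Definition 1.1.** A *scaling measure* is a measure $\mu$ on $G_f([G]\times R)$ such that $\mu([G]\times R)=1$ and $\mu(gB)=N(g)^{-\beta}\mu(B)$ for all $g\in G_f$. We use the same term with $\mathrm{Sh}$ in place of $[G]$.

Every scaling measure is an integral of ergodic ones, and these are the extremal ones [GS].

A *factor* of a reductive $\mathbb Q$-group will mean a $\mathbb Q$-simple factor $S$ of the simply connected cover of its derived group. "Large $p$" means outside a finite set of primes, which includes those where the groups involved lack reductive models. We use reduction theory, strong approximation, and the Cartan and Iwasawa decompositions as in [PR].

## 2. Earlier developments

Connes and Marcolli treated the $\mathrm{GL}_2$-system for $\beta>2$ and $\beta<1$. Laca, Larsen and Neshveyev [LLN] proved uniqueness for $1<\beta\le2$, and so classified the states for $\beta\neq0,1$. Neshveyev [N1] showed that the unique state has type III$_1$.

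Shen [Sn] extended the results of [LLN] to $\mathrm{GL}_n$, away from $\beta=0,\dots,n-1$. States carried by singular matrices exist at these values [LLN, Sn], contrary to a corollary stated in [CM] for $\beta=1$. Abouamal [Ab] treated $\mathrm{GSp}_4$ away from finitely many temperatures. For general data, Ha and Paugam constructed Gibbs states at low temperature.

We borrow several ideas. Scaling measures and the use of Hecke equidistribution come from [LLN]. The role of isotropy characters comes from [N2]. Proposition 4.2 uses Margulis's thickening argument. Proposition 5.5 adapts the classical analysis of infinite convolutions on compact groups [Cs]. The two deep inputs are adelic mixing and Ratner's theorem, which are stated where we use them.

## 3. Local orbits and the classification theorem

Fix $\beta\in\mathbb R$. An orbit $O_p$ of $G_p$, acting on $M(\mathbb Q_p)$ by left multiplication, is *admissible* if it carries a measure $\nu_p$ with
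$$\nu_p(R_p)=1,\qquad \nu_p(gB)=|\chi(g)|_p^{\beta}\,\nu_p(B).$$
Such a measure is unique. Let $O=(O_p)$ be a family of admissible orbits, one for each prime. Choose $x_p\in O_p$, and let $H_p$ be its stabilizer in the algebraic group $G$.

For a cocharacter $\lambda$, let $U^-_\lambda$ be the unipotent subgroup of $G$ on whose Lie algebra $\lambda$ has negative weights. A factor $S$ of $G$ is *absorbed* if some $H_p$ contains both $\lambda$ and $U_\lambda^-$, for a $\mathbb Q_p$-cocharacter $\lambda$ that is noncentral on $S$. Let $S_a$ be the product of the absorbed factors and $S_*$ the product of the others.

**Lemma 3.1.**

1) The subgroup of $G_p$ generated by $H_p(\mathbb Q_p)$ and $S_a(\mathbb Q_p)$ is normal.

2) If $S$ is not absorbed, then $H_p$ has trivial image in $S^{ad}$ for large $p$. This holds for all $p$ if $S$ is $\mathbb Q$-isotropic.

3) For large $p$ there is $c_p\in S_*^{ad}(\mathbb Q_p)$ with $x_ps=\mathrm{Ad}(c_p)(s)\,x_p$ for all $s\in S_*$.

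*Proof.* Over $\overline{\mathbb Q}_p$, the point $x_p$ is the limit of a curve in $G$. The Cartan decomposition over Laurent series then gives $x_p=eg$, with $g\in G$ and $e=\lim_{t\to0}\lambda_0(t)$ for a cocharacter $\lambda_0$. The weights of $\lambda_0$ on $V$ are nonnegative, and its zero weight space is $x_pV$. Hence the stabilizer $Q$ of $x_pV$ is a parabolic subgroup, defined over $\mathbb Q_p$.

Conjugate $\lambda_0$ within $Q$ into a maximal $\mathbb Q_p$-torus, and add its Galois conjugates. The sum $\lambda$ is rational, has nonnegative weights, and has the same zero weight space. The group $H_p$ is the pointwise stabilizer of $x_pV$. It is therefore normal in $Q$ and contains $\lambda$ and $U_\lambda^-$.

So $\lambda$ is central on $S_*$, and $S_*$ maps into $Q$. Thus $G_p=Q(\mathbb Q_p)S_a(\mathbb Q_p)$, which proves 1).

If $S$ is not absorbed, it normalizes $H_p$. The image of $H_p$ in $S^{ad}$ is then a product of $\mathbb Q_p$-simple groups, whose covers map into $H_p$ by taking commutators. None of them is isotropic, since that would make $S$ absorbed. This proves 2).

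Finally $\lambda_0$ takes values in $H_p$, so for large $p$ the idempotent $e$ commutes with $S_*$. The image of $g$ in $S_*^{ad}$ then satisfies the identity in 3). By 2) it is the only element that does, so it is rational. $\square$

Let $\mathcal N_O$ be the closed subgroup of $G(\mathbb A)$ generated by $D$, $S_a(\mathbb A)$ and all the $H_p(\mathbb Q_p)$. It is normal. It has trivial image in $S^{ad}(\mathbb A)$ for every $\mathbb Q$-isotropic factor $S$ that is not absorbed.

For large $p$, right multiplication by $S_*(\mathbb Z_p)$ preserves $O_p$ and $R_p$ and commutes with $G_p$. It therefore preserves $\nu_p$. So we can choose independent random elements $g_p\in G_p$ with the following properties:

- $g_px_p$ has law $\nu_p|_{R_p}$;
- for large $p$, the law of $g_p$ is right invariant under $K'_p=\mathrm{Ad}(c_p)S_*(\mathbb Z_p)$.

From now on $P$ denotes a $\mathbb Q$-parabolic subgroup of $G$ containing the absorbed factors. Let $U_P$ be its unipotent radical and $L=P/U_P$. Note that $\mathcal N_O\subset P(\mathbb A)$.

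Given $\xi\in(P\backslash G)(\mathbb A_f)$, choose representatives $k_p\in G_p$ of the $\xi_p$. For large $p$ take $k_p\in K'_p$, which is possible because $K_p'$ is transitive on the flag variety. Write
$$g_pk_p^{-1}=h_pq_p,\qquad q_p\in P(\mathbb Q_p),\tag{3.1}$$
with $h_p$ in a fixed compact set. For large $p$, we draw $h_p$ uniformly from the elements of $G(\mathbb Z_p)$ that make (3.1) possible. Let $l_p\in L(\mathbb Q_p)$ be the image of $q_p$.

For large $p$ the law of $l_p$ does not depend on $\xi$, and it is right invariant under the image of $K'_p\cap P$. By the Iwasawa decomposition of $c_p$, we obtain:

**(S)** For every nonabsorbed factor $S$ of $L$ and large $p$, the law of $l_p$ is right invariant under $\mathrm{Ad}(c_p^S)S(\mathbb Z_p)$, for some $c_p^S\in S^{ad}(\mathbb Q_p)$.

The *height* of $l\in L(\mathbb A)$ is the vector of the numbers $\log|\psi(l)|$, where $\psi$ runs over a basis of rational characters of $L/Z$. It vanishes on $L(\mathbb Q)$ and on $\mathcal N_O$.

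We say that a sequence of independent discrete random variables $w_p$ *settles* if
$$\sum_p\big(1-\max_w\mathrm{Prob}(w_p=w)\big)<\infty .$$
This means that almost surely it agrees with a fixed sequence at all but finitely many $p$.

**Definition 3.2.**

1) A factor $S$ of $L$ is *frozen* if it is not absorbed and the class of $l_p$ in $S^{ad}(\mathbb Z_p)\backslash S^{ad}(\mathbb Q_p)$ settles. Otherwise it is *molten*.

2) $P$ is *stable* if the height of $l_p$ settles.

3) $P$ is *reduced* if, for every $\mathbb Q$-parabolic $P'\supset P$, the image of $P$ in $L'=P'/U_{P'}$ contains all frozen factors of $L'$.

Other representatives $k_p$ only multiply $l_p$ on the right by a constant. So these notions depend only on $O$ and the conjugacy class of $P$. The group $G$ itself is always stable and reduced.

There remains an abelian degree of freedom. Suppose $P$ is stable. Let $J\subset L$ be generated by the connected center and the molten factors. Let $\Pi$ be the height zero part of
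$$J(\mathbb A)\big/\,\overline{J(\mathbb Q)J^{sc}(\mathbb A)Z(\mathbb R)^0}.$$
It is an abelian group of finite volume, hence compact.

For large $p$, choose $t_p\in L(\mathbb Q_p)$ with the most probable height and the most probable classes in the frozen factors. Almost surely, for all but finitely many $p$, the Cartan decomposition gives
$$l_pt_p^{-1}\in L(\mathbb Z_p)\,j_p,\qquad j_p\in J(\mathbb Q_p)\text{ of height zero}.\tag{3.2}$$
Put $j_p=1$ when there is no such decomposition, and $t_p=j_p=1$ at the small primes. Define
$$\Xi=\Big\{\psi\in\hat\Pi:\ \sum_p\big(1-|\mathbb E\,\psi(j_p)|\big)<\infty\Big\}.$$
This is a group, since $2(1-|\mathbb E\psi|)=\min_{|c|=1}\mathbb E|\psi-c|^2$.

Let $\mathcal N_{O,P}\subset P(\mathbb A)$ be the preimage of the closed subgroup of $L(\mathbb A)$ generated by $\mathcal N_O$ and the preimage of $\Xi^\perp$ in $J(\mathbb A)$. Set
$$\mathcal Y_{O,P}=\overline{P(\mathbb Q)\mathcal N_{O,P}}\,\big\backslash\big(P(\mathbb A_f)\times X\big).$$

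Finally, let $Z_0$ be the closure of $Z(\mathbb Q)$ in $Z(\mathbb A_f)$. Let $Z_O\subset Z_0$ be the subgroup fixing every $x_p$, and let $\hat Z_O$ be the dual of the discrete group $Z_O/(Z_O\cap K)$.

We can now state the classification.

**Theorem 3.3.** *Let $\beta$ be any real number.*

1) *The extremal KMS$_\beta$ states of $(A,\sigma_t)$ are in bijection with*
$$\coprod_O\ \coprod_P\ \ (P\backslash G)(\mathbb A_f)\times\mathcal Y_{O,P}\times\hat Z_O .$$
*Here $O$ runs over the families of admissible orbits, and $P$ over the conjugacy classes of stable reduced $\mathbb Q$-parabolic subgroups containing the absorbed factors.*

2) *The state attached to $(O,P,\xi,u,\eta)$ is*
$$\varphi(f)=\int_Y\ \sum_{z\in Z_O/(Z_O\cap K)}\eta(z)f(z,y)\,d\mu(y).\tag{3.3}$$
*The measure $\mu$ depends only on $(O,P,\xi,u)$ and projects to $\bigotimes\nu_p$ on $R$. Almost every conditional measure of $\mu$ is the image in $\mathrm{Sh}$ of the homogeneous probability measure on the closure of a set $[\mathcal N_{O,P}\,a]$, with $a\in G(\mathbb A)$.*

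3) *KMS$_\beta$ states exist if and only if every prime has an admissible orbit.*

The states with $P\ne G$ are the cusp phases.

## 4. Hecke averages

Put $[L]=L(\mathbb Q)D\backslash L(\mathbb A)$; the case $L=G$ is included. A *test function* on $[L]$ is a bounded function that is fixed by a compact open subgroup of $L(\mathbb A_f)$ and is uniformly continuous under $L(\mathbb R)$. Given a factor $S$, put
$$\bar f([a])=\int_{S(\mathbb Q)\backslash S(\mathbb A)}f(sa)\,ds .$$
A probability measure on $[L]$ is $S(\mathbb A)$-invariant exactly when it annihilates the test functions with $\bar f=0$.

We use **adelic mixing** [GMO, Cor. 1.12]: for $S$ simply connected and almost $\mathbb Q$-simple, the matrix coefficients of the representation $\pi$ of $S(\mathbb A)$ on $L^2_0(S(\mathbb Q)\backslash S(\mathbb A))$ vanish at infinity.

**Lemma 4.1.** Let $f$ be a test function with $\bar f=0$. Let $W_n\subset S(\mathbb A_f)$ be compact open subgroups and $t_n\in L(\mathbb A_f)$. Assume that the Haar probability measure of $t_n^{-1}W_nt_n$ tends to zero on compact sets. Put $T_nf(\omega)=\int_{W_n}f(\omega vt_n)\,dv$.

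1) The $L^2$-norm of $T_nf$ on an $S(\mathbb A)$-orbit tends to zero, uniformly in the orbit.

2) Let $a_n\in L(\mathbb A)$. Suppose that, for each neighborhood $B$ of $1$ in $S(\mathbb R)$, the image of $a_n(B\times W_n)a_n^{-1}$ in $S(\mathbb Q)\backslash S(\mathbb A)$ has volume bounded below. Then $T_nf([a_n])\to0$.

*Proof.* Put $f_a(s)=f(sa)$ and $\kappa_a(s)=\langle\pi(asa^{-1})f_a,f_a\rangle$. The function $\kappa_a$ depends only on the coset $L(\mathbb Q)S(\mathbb A)a$. By reduction theory we may therefore assume that the image of $a$ in $S^{ad}(\mathbb A)$ lies in a fixed compact set. The $f_a$ are then uniformly bounded and equicontinuous, hence relatively compact in $L_0^2$. By mixing, $\kappa_a(s)\to0$ as $s\to\infty$, uniformly in $a$.

The square of the norm in 1), on the orbit of $[a]$, equals $\int_{W_n}\kappa_{at_n}(t_n^{-1}vt_n)\,dv$. This proves 1).

The function $T_nf$ is $W_n$-invariant, and its modulus of continuity under $S(\mathbb R)$ is bounded by that of $f$. So 2) follows from 1). $\square$

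**Proposition 4.2.** An ergodic scaling measure on $[G]\times M(\mathbb A_f)$ projects to $\nu=\bigotimes\nu_p$ for an admissible family $O$. For any scaling measure $\mu=\int m_\rho\,d\nu(\rho)$ with this projection, almost every $m_\rho$ is $\mathcal N_O$-invariant.

*Proof.* The $G_p$-orbits are locally closed [Zi, 3.1.3], so an ergodic measure is carried by one orbit $O_p$ at each prime. For a finite set $F$ of primes, restrict it to the set where $\rho_q\in R_q$ for all $q\notin F$, and project to $\prod_{p\in F}O_p$. The result is a relatively invariant Radon measure on a homogeneous space, so it is determined by its normalization. This proves the first claim.

By [Zi, B.5] we may assume $m_{g\rho}=g\,m_\rho$ on an invariant conull set. Thus $m=m_\rho$ is invariant under the stabilizer of each $\rho_p$. If $S$ is absorbed, one of these stabilizers contains $\lambda$ and $U_\lambda^-$, with $\lambda$ noncentral on $S$.

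Let $\bar f=0$. Choose a compact open subgroup $W$ fixing $f$, whose $p$-component has an Iwahori factorization $W^-W^0W^+$ with respect to $\lambda$. For $t=\lambda(p)^{-1}$ we have $t^{-n}W^0W^+t^n\subset W$. Hence
$$m(f)=\iint_{W^-}f(\omega vt^n)\,dv\,dm(\omega)=\iint_Wf(\omega vt^n)\,dv\,dm(\omega).$$
Let $W_S\subset S(\mathbb A_f)$ be a compact open subgroup mapping into $W$. The index of $W_S\cap t^nW_St^{-n}$ in $W_S$ tends to infinity, so Lemma 4.1 applies with $W_n=W_S$ and $t_n=t^n$. The last inner integral is an average of values of $T_nf$, so it tends to zero pointwise. Thus $m(f)=0$.

Hence $m$ is $S_a(\mathbb A)$-invariant, and Lemma 3.1(1) gives invariance under $\mathcal N_O$. $\square$

## 5. Melting and the cusps

We need a form of the scaling condition that passes to Levi quotients.

Let $z_p$ be independent random variables, and let $l_p\in L(\mathbb Q_p)$ be a function of $z_p$. An *equilibrium law*, or *$L$-law*, is a joint distribution of $z=(z_p)$ and a point $\omega\in[L]$ such that:

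- for each $p$, $z_p$ is independent of $(\omega l_p,(z_q)_{q\ne p})$;
- the conditional distribution of $\omega$ given $z$ is $\mathcal N_O$-invariant.

The first condition says that the law is unchanged by *resampling*, which replaces $z_p$ by an independent copy $z_p'$ and $\omega$ by $\omega l_pl_p'^{-1}$. Invariance of a law under a subgroup of $L(\mathbb A)$ refers to right translation of $\omega$, with $z$ fixed.

Three observations will be used repeatedly.

**(a)** The conditional distribution of $\omega$ given $z$ depends on each $z_p$ only through the class of $l_p$ modulo $\mathcal N_O$. By the zero–one law, applied conditionally, it is a function of these classes. So auxiliary randomness may be added or removed.

**(b)** Suppose $l_p=b_pl'_pt_p$, with constants $t_p$ and $b=(b_p)\in L(\mathbb A_f)$ almost surely. Then $\omega\mapsto\omega b$ identifies the laws for $(l_p)$ with those for $(l_p')$.

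**(c)** Under an extremal law, a function invariant under resampling and under $\mathcal N_O$ is almost surely constant. Indeed, conditioning on it does not change the distribution of $z$, by the zero–one law, and so it produces equilibrium laws.

Given a scaling measure over $\nu$, draw $(g_p)$ and then draw $\omega$ with law $m_{(g_px_p)}$. By Proposition 4.2 this is a $G$-law. Conversely, by (a), a $G$-law gives measures $m_\rho$, $\rho\in R$, that are equivariant under each $G_p$ wherever defined. These extend to a measure scaled by $\bigoplus G_p$, and by density by $G_f$. Thus **scaling measures over $\nu$ are the same as $G$-laws**.

### Descent to a Levi quotient

Let $[G]_P$ be the set of $[a]$ such that $a_\infty Pa_\infty^{-1}$ is defined over $\mathbb Q$. Rational parabolic subgroups that are conjugate over $\mathbb R$ are conjugate over $\mathbb Q$, so
$$[G]_P=P(\mathbb Q)D\backslash(P(\mathbb R)\times G_f).$$
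For a law carried by $[G]_P$, the flag $\xi_p=P(\mathbb Q_p)a_pg_p$ is invariant under resampling and under $\mathcal N_O$. It is therefore constant if the law is extremal.

When $\xi$ is constant, (3.1) shows that $\omega h\in P(\mathbb Q)D\backslash P(\mathbb A)$. Its image in $[L]$, together with $(l_p)$, is an $L$-law. We call it the *shadow* of the given law.

**Lemma 5.1.** Consider the $U_P(\mathbb R)$-invariant $G$-laws carried by $[G]_P$ with flag $\xi$. Taking shadows is an affine $P(\mathbb R)$-equivariant bijection from these laws onto the $L$-laws.

*Proof.* The fibers of $P(\mathbb Q)D\backslash P(\mathbb A)\to[L]$ are copies of $U_P(\mathbb Q)\backslash U_P(\mathbb A)$. The group $U_P(\mathbb R)$ is transitive on them at each finite level, so invariance means uniformity along the fibers.

The inverse map is then forced. Adjoin the variables $(g_p,h_p)$ using (a), lift the point of $[L]$ uniformly to its fiber, and translate by $h^{-1}$. $\square$

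**Lemma 5.2.**

1) A connected Lie subgroup of $G(\mathbb R)$ preserving a law carried by $[G]_P$ lies in $P(\mathbb R)$. The same holds with $L$ in place of $G$.

2) A connected Lie subgroup of $L(\mathbb R)$ preserving an extremal $L$-law has trivial image in $S^{ad}$, for each $\mathbb Q$-isotropic frozen factor $S$.

*Proof.* 1) For some $a_\infty$ and almost every $v$ in the subgroup, $a_\infty v$ lies in $G(\mathbb Q)P(\mathbb R)$. This is a countable union of cosets, so the subgroup meets $P(\mathbb R)$ in a subgroup of positive measure.

2) Let $\bar\omega$ and $\bar l_p$ denote images in the adjoint factor. There are constants $\tau_p$ such that $(\bar l_p\tau_p^{-1})_p\in S^{ad}(\mathbb A_f)$ almost surely. By (c), the point $\bar\omega\,(\bar l_p\tau_p^{-1})_p$ of $S^{ad}(\mathbb Q)\backslash S^{ad}(\mathbb A)$ is constant. Its stabilizer in $S^{ad}(\mathbb R)$ is discrete. $\square$

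### Invariance produced by a molten factor

The next proposition is the central step. A Hecke sphere at a large prime is equidistributed if its center stays bounded. If its center is far in a cusp, it is almost invariant under a real unipotent radical.

**Proposition 5.3.** Let $S$ be a molten factor of $L$.

1) If an $L$-law is $S(\mathbb A)$-invariant, so is every law dominated by a multiple of it.

2) An extremal $L$-law is invariant under $S(\mathbb A)$, or under the unipotent radical of a proper parabolic subgroup of $S(\mathbb R)$.

*Proof.* We may assume that $S$ is not absorbed and that $z_p=l_p$. Write $c_p$ for the element $c_p^S$ of (S), with $c_p=1$ at the small primes. Let $B_p$ be the event $\bar l_pc_p\notin S^{ad}(\mathbb Z_p)$, and let $\epsilon_p$ be its probability. Since $S$ is molten, $\sum\epsilon_p=\infty$.

Let $\mu_p$ be a law $\mu$ conditioned on $B_p$. The events $B_p$ are independent, so Bessel's inequality gives
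$$\sum_p\epsilon_p\,|\mu_p(\Phi)-\mu(\Phi)|^2\le\|\Phi\|_{L^2(\mu)}^2 .$$
Apply this to a countable convergence-determining family of functions $\Phi$. We obtain a sequence of primes along which $\mu_p\to\mu$ weakly, and we work along it.

Fix $n$ and put $F=\{q\le n\}\cup\{p\}$. Set
$$\omega'=\omega l_F,\qquad y=\bar\omega'c_F\in S^{ad}(\mathbb Q)\backslash S^{ad}(\mathbb A).$$
Let $f$ be a test function. Let $w$ be a continuous compactly supported function of $(l_q)_{q\le n'}$, where $n'\ge n$. Choose a compact open subgroup $W\subset S(\mathbb A_f)$ such that $l_{\le n}Wl_{\le n}^{-1}$ fixes $f$ on the support of $w$. For large $p$, let $W^{(p)}$ be $W$ with its $p$-component replaced by $\mathrm{Ad}(c_p)S(\mathbb Z_p)$. Then $W'=\mathrm{Ad}(c_F)^{-1}W^{(p)}$ does not depend on $p$.

Under $\mu_p$, the variable $l_p$ is independent of $\omega'$ and of the other $l_q$, and it still satisfies (S). So in an expectation against $w$ and any function of $\omega'$, we may replace $f(\omega)$ by
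$$T_pf(\omega')=\int_{W^{(p)}}f(\omega'v\,l_F^{-1})\,dv.\tag{5.1}$$
The $p$-component of $l_FW^{(p)}l_F^{-1}$ is $\mathrm{Ad}(\bar l_pc_p)S(\mathbb Z_p)$. On $B_p$, it meets $S(\mathbb Z_p)$ in a subgroup of index at least $p$, as one sees from the Cartan decomposition and one root subgroup. Hence Lemma 4.1 applies, uniformly on $B_p$ and on the support of $w$.

1) Let $\mu\le C\tilde\mu$ with $\tilde\mu$ invariant, and let $\bar f=0$. By Lemma 4.1(1),
$$|\mu_p(fw)|\le C\,\tilde\mu_p(|w\,T_pf|)\to0 .$$
Thus $\mu(fw)=0$, and $\mu$ is invariant.

2) Suppose first that $y$ stays in a compact set. For $\omega'=[a]$, write $\bar ac_F=\gamma b$ with $\gamma\in S^{ad}(\mathbb Q)$ and $b$ bounded. Then
$$\mathrm{Ad}(a)(B\times W^{(p)})=\mathrm{Ad}(\gamma b)(B\times W').$$
Since $\mathrm{Ad}(\gamma)$ preserves volumes in $S(\mathbb Q)\backslash S(\mathbb A)$, Lemma 4.1(2) gives $T_p(f-\bar f)(\omega')\to0$ uniformly. By a diagonal argument, the same holds for $y\in C_p$ and for our countably many pairs $(f,w)$, where the $C_p$ are compact sets that exhaust the space slowly enough. If $S$ is $\mathbb Q$-anisotropic, the space is compact and we are done.

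Now let $y\notin C_p$. By reduction theory, $\bar ac_F=\gamma\,b\,d\,k$. Here $\gamma$ is rational, $b$ is bounded in the adelic points of a minimal $\mathbb Q$-parabolic, and $k$ is bounded. The element $d$ lies in the real split torus, and the simple roots are bounded below on it.

Choose a simple root $\alpha$ for which $\alpha(d)$ is largest. Let $U_\alpha$ be the unipotent radical of the corresponding maximal parabolic, and set
$$U(y)=k_\infty^{-1}U_\alpha(\mathbb R)k_\infty .$$
These choices can be made Borel in $y$. As $y$ leaves compact sets, all roots of $U_\alpha$ tend to infinity on $d$.

Choose a compact open subgroup $W_0\subset U_\alpha(\mathbb A_f)$ with $\mathrm{Ad}(bk)^{-1}W_0\subset W'$ for all the $b,k$ that occur. We have $U_\alpha(\mathbb A)=U_\alpha(\mathbb Q)(B_0\times W_0)$ with $B_0\subset U_\alpha(\mathbb R)$ compact, and $\mathrm{Ad}(bdk)^{-1}B_0$ shrinks to $1$. Therefore, for every neighborhood $B$ of $1$ and all large $p$,
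$$\omega'U(y)\subset\omega'BW^{(p)} .$$
It follows that $T_pf(\omega'v)-T_pf(\omega')\to0$, uniformly for $y\notin C_p$ and $v\in U(y)$.

Attach a label to each sample of $\mu_p$: the symbol $S$ if $y\in C_p$, and the group $U(y)$ otherwise. The labels range over a compact space, consisting of one point and finitely many real flag varieties. The label is unchanged by $\mathcal N_O$ and by resampling at any $q\le n$.

Take a weak limit of the labeled distributions as $p\to\infty$. Its unlabeled marginal is $\mu$. By (5.1) and the two estimates, its conditional distribution given the label is invariant under $S(\mathbb A)$ or under the unipotent group named by the label.

Now take a weak limit as $n\to\infty$. These invariances persist, and the conditional distributions become invariant under resampling at every prime. So they are $L$-laws with barycenter $\mu$. By extremality, almost all of them equal $\mu$. $\square$

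We use **Ratner's theorem** [Ra] in the form given by [S1, Prop. 3.2] and [S2, Cor. 1.3]. Let $\Gamma\subset S(\mathbb Q)$ be arithmetic, let $U\subset S(\mathbb R)$ be connected and unipotent, and let $E$ be the smallest $\mathbb Q$-subgroup containing $U$. Then averages over large boxes in $U$, in the coordinates of a triangular basis, converge on $\Gamma\backslash S(\mathbb R)$ to the invariant probability measure on $\Gamma\backslash\Gamma E(\mathbb R)^0$.

**Lemma 5.4.** Let an extremal $L$-law be invariant under the unipotent radical $U$ of a proper parabolic subgroup of $S(\mathbb R)$. Suppose it is not $S(\mathbb A)$-invariant. Then there is a proper $\mathbb Q$-parabolic $P_1\subset L$, containing the factors other than $S$, such that an $L(\mathbb R)$-translate of the law is carried by $[L]_{P_1}$ and is $U_{P_1}(\mathbb R)$-invariant.

*Proof.* For $a\in L(\mathbb A)$, let $E_a\subset S$ be the smallest $\mathbb Q$-subgroup containing $a_\infty Ua_\infty^{-1}$. We claim that either $E_a=S$, or the unipotent radical of $E_a$ is that of a proper $\mathbb Q$-parabolic $P_a$.

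The group $E_a$ is generated by the $\mathrm{Aut}(\mathbb C)$-conjugates of $a_\infty Ua_\infty^{-1}$. Its Lie algebra $\mathfrak e$ is spanned by the $E_a$-conjugates of their Lie algebras. Each of these is the orthogonal $\mathfrak q^\perp$ of a parabolic subalgebra $\mathfrak q$ for the Killing form. Hence $\mathfrak e^\perp=\bigcap\mathfrak q$ normalizes $\mathfrak e$.

The unipotent radical of $E_a$ has Lie algebra $\mathfrak v=\mathfrak e\cap\mathfrak e^\perp$. So $\mathfrak v^\perp=\mathfrak e+\mathfrak e^\perp$ normalizes both $\mathfrak e$ and $\mathfrak v$. If $\mathfrak v=0$, then $E_a$ is normal and equals $S$. Otherwise the Borel–Tits theorem [BT] gives a rational parabolic subalgebra $\mathfrak p$ that contains the normalizer of $\mathfrak v$ and satisfies $\mathfrak v\subset\mathfrak p^\perp$. Since $\mathfrak v^\perp\subset\mathfrak p$, we get $\mathfrak v=\mathfrak p^\perp$. This proves the claim.

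Put $P_a=S$ when $E_a=S$. By (c), $a_\infty^{-1}P_aa_\infty$ is almost surely constant. By $U$-invariance and Ratner's theorem, we may replace a test function $f([a])$, in any expectation, by the mean of $s\mapsto f(sa)$ over the arithmetic quotient of $E_a(\mathbb R)^0$.

If $E_a=S$, this mean is $\bar f([a])$ by strong approximation, and the law would be $S(\mathbb A)$-invariant. So $P_a$ is proper. The mean is unchanged when $f$ is translated by the unipotent radical of $a_\infty^{-1}P_aa_\infty$, so this radical preserves the law. A right translation makes this constant real parabolic rational, and gives $P_1$. $\square$

### The abelian part

**Proposition 5.5.** If an $L$-law exists, then $P$ is stable. For stable $P$, the $L$-laws invariant under all molten factors correspond, affinely and $P(\mathbb R)$-equivariantly, to the probability measures on
$$\overline{P(\mathbb Q)\mathcal N_{O,P}}\,\backslash P(\mathbb A).$$
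The point masses give laws that are extremal among all $L$-laws.

*Proof.* Let $\mathsf h$ be a coordinate of the height. The terms of $\mathsf h(\omega)=\mathsf h(\omega l_F)-\sum_{p\in F}\mathsf h(l_p)$ are independent. For $t$ in a small interval around $0$ we therefore have
$$\tfrac12\le|\mathbb Ee^{it\mathsf h(\omega)}|\le\prod_p|\mathbb Ee^{it\mathsf h(l_p)}| .$$
With $l'_p$ an independent copy of $l_p$, it follows that $\sum_p\mathbb E\big(1-\cos t(\mathsf h(l_p)-\mathsf h(l_p'))\big)$ is bounded on this interval. Nonzero differences of heights are at least $\log2$ in absolute value. Integrating in $t$ gives $\sum_p\mathrm{Prob}(\mathsf h(l_p)\ne\mathsf h(l'_p))<\infty$. So $P$ is stable.

Now let $P$ be stable. The laws in question are the equilibrium laws on
$$\Omega=\overline{L(\mathbb Q)\mathcal N_OJ^{sc}(\mathbb A)}\,\backslash L(\mathbb A).$$
Indeed, the closed subgroup here has height zero, so the fibers of $[L]\to\Omega$ carry invariant probability measures. Commutators of $J(\mathbb A)$ with $L(\mathbb A)$ lie in the image of $J^{sc}(\mathbb A)$. Hence $\Pi$ acts on $\Omega$ and commutes with $L(\mathbb A)$. By (3.2) and (b), we may replace $l_p$ by $j_p\in\Pi$.

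Let $f\in C_c(\Omega)$ transform under $\Pi$ by a character $\psi$. Let $w$ be a bounded function of the variables indexed by a finite set $F$. Independence gives
$$|\mathbb E(fw)|\le\|f\|_\infty\|w\|_\infty\prod_{p\notin F}|\mathbb E\psi(j_p)| .$$
This vanishes for $\psi\notin\Xi$. So the conditional distributions of $\omega$ are $\Xi^\perp$-invariant.

For $\psi\in\Xi$, multiply each $\psi(j_p)$ by a constant phase to make its mean nonnegative. The partial products then converge in $L^2$ to a function $e_\psi$ of modulus one. By the zero–one law, $e_\psi e_{\psi'}/e_{\psi\psi'}$ is constant. Since the circle group is divisible, we can rescale the $e_\psi$ to be multiplicative in $\psi$.

They define a random element $\varepsilon\in\Pi/\Xi^\perp$ such that $\varepsilon j_p^{-1}$ does not depend on $j_p$. The point $\omega\varepsilon\in\Omega/\Xi^\perp$ is invariant under resampling, hence independent of $z$. Its distribution is arbitrary and determines the law. This is the required correspondence.

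By Proposition 5.3(1), the invariant laws form a face of the set of all $L$-laws. This gives the last claim. $\square$

### The ergodic scaling measures

Let $P$ be stable. By Lemma 5.1 and Proposition 5.5, a flag $\xi$ and a point $u\in\overline{P(\mathbb Q)\mathcal N_{O,P}}\backslash P(\mathbb A)$ determine a $G$-law $\mu_{P,\xi,u}$. By construction, its conditional measures are homogeneous as in Theorem 3.3(2).

**Proposition 5.6.**

1) Every extremal $G$-law is a $G(\mathbb R)$-translate of some $\mu_{P,\xi,u}$.

2) The law $\mu_{P,\xi,u}$ is extremal if and only if $P$ is reduced.

3) If $P$ and $P'$ are reduced and $\mu_{P,\xi,u}=\mu_{P',\xi',u'}\cdot r$, then $r^{-1}P'r=P$.

*Proof.* 1) Choose $P$ minimal such that a translate of the law is carried by $[G]_P$ and is $U_P(\mathbb R)$-invariant. The group $G$ has this property. The flag is constant, and the shadow is extremal by Lemma 5.1.

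Suppose the shadow is not invariant under some molten factor. Proposition 5.3 and Lemma 5.4 then give a proper parabolic $P_1\subset L$. By Lemma 5.1, its preimage in $P$ contradicts minimality. So the shadow is invariant under all molten factors, and Proposition 5.5 applies.

2) Suppose $\mu=\mu_{P,\xi,u}$ is extremal, and let $P'\supset P$. The shadow of $\mu$ on $L'$ is extremal and $U_P(\mathbb R)$-invariant. By Lemma 5.2(2), $U_P$ has trivial image in every frozen factor of $L'$. Thus $P$ is reduced.

Conversely, let $P$ be reduced. Almost every extremal component $\mu'$ of $\mu$ is carried by $[G]_P$ and has flag $\xi$. It also has the same shadow as $\mu$, since that shadow is extremal. By 1), $\mu'=\mu_{P',\xi',u'}\cdot r$.

The group $a_\infty r^{-1}P'ra_\infty^{-1}$ is rational for some $a_\infty\in P(\mathbb R)$. After translating by an element of $P(\mathbb R)$ and renaming $P'$, we may therefore assume $r=1$. Lemma 5.2(1) gives $U_{P'}\subset P$.

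Let $P_1$ be the image of $P\cap P'$ in $L$. It is parabolic, and its unipotent radical is the image of $U_{P'}$. The shadow is carried by $[L]_{P_1}$ and is invariant under the molten factors, so $P_1$ contains them by Lemma 5.2(1). The radical of $P_1$ preserves the shadow, so $P_1$ contains the frozen factors by Lemma 5.2(2). Hence $P_1=L$. This means $U_{P'}\subset U_P$, that is, $P\subset P'$.

The molten factors of $L'$ preserve $\mu'$, so they lie in the image of $P$ by Lemma 5.2(1). The frozen factors of $L'$ lie there because $P$ is reduced. Thus $P=P'$, and Lemma 5.1 gives $\mu'=\mu$.

3) Apply the preceding argument with $\mu'=\mu$. $\square$

Once $P$ is known, a law determines its flag and its shadow. So the ergodic scaling measures on $[G]\times M(\mathbb A_f)$ over $\nu$ are parameterized, $G(\mathbb R)$-equivariantly, by
$$\coprod_P\ (P\backslash G)(\mathbb A_f)\times\overline{P(\mathbb Q)\mathcal N_{O,P}}\,\backslash\big(P(\mathbb A_f)\times G(\mathbb R)\big).$$
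The group $K_\infty$ acts through a compact quotient and commutes with $G_f$. Its orbits on this set are therefore the ergodic scaling measures on $\mathrm{Sh}\times M(\mathbb A_f)$ over $\nu$. These orbits form the set $\coprod_P(P\backslash G)(\mathbb A_f)\times\mathcal Y_{O,P}$.

## 6. From measures to KMS states

The group $Z_0$ acts trivially on $\mathrm{Sh}$. The stabilizer in $G_f$ of $[x,l]\in\mathrm{Sh}$ is $l^{-1}G(\mathbb Q)_x\,l\cdot Z_0$.

**Lemma 6.1.** For any scaling measure on $\mathrm{Sh}\times M(\mathbb A_f)$, almost every stabilizer lies in $Z_0$.

*Proof.* We may assume the measure is ergodic. Suppose $\gamma\in G(\mathbb Q)_x$ contributes to the stabilizer of $([x,l],\rho)$. By Lemma 3.1(2), applied at a large prime, $\gamma$ is trivial in the adjoint group of each nonabsorbed factor.

Suppose $\gamma$ is nontrivial in $S^{ad}$, with $S$ absorbed. It is then nontrivial in every real simple factor of $S^{ad}$, and one of these is noncompact by the axioms of a Shimura datum. So the fixed set of $\gamma$ meets each $S(\mathbb R)$-orbit in $X$ in a proper analytic subset. By Proposition 4.2 it is a null set. There are only countably many $\gamma$. $\square$

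**Lemma 6.2.** Let $\varphi$ be a KMS$_\beta$ state. The $K$-invariant probability measure $\mu$ on $Y$ that represents $\varphi$ on $C_0(K\backslash Y)$ is the restriction of a scaling measure.

*Proof.* Let $Y^\circ\subset Y$ consist of the points whose stabilizer in $K$ lies in $Z_0$. If $K$ is neat, then $Y^\circ=Y$. In general, take a neat open normal subgroup $K_1\subset K$. Then $Y^\circ$ is the preimage of the free locus of the finite group $K/K_1(K\cap Z_0)$, so it is open.

There is a finite set $F\subset G_f\cap R$ such that $FKy$ meets $Y^\circ$ for all $y\in Y$. Only the case where $G$ contains the homotheties needs proof. The points of the quasi-projective variety $\mathrm{Sh}/K$ with stabilizer in $Z_0$ form a nonempty Zariski open set. Its images under the Hecke correspondences are Zariski open, and they cover because Hecke orbits are dense. Finitely many of them suffice. Integral homotheties act trivially on $\mathrm{Sh}$ and bring the corresponding elements into $R$.

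Let $y_0\in Y$ and $gy_0\in Y^\circ$, and put $K_g=K\cap g^{-1}Kg$. A $K_g$-invariant function $u\in C_c(Y\cap g^{-1}Y)$ defines an observable $f$ supported over $KgK$, by $f(g,y)=u(y)$.

Take the support of $u$ close to $K_gy_0$. The stabilizer of $gy_0$ in $K$ is central, so any element of $K$ relating two points of $g\,\mathrm{supp}\,u$ lies in $gK_gg^{-1}$. The convolution formula then shows that $f^*f$ is supported over $K$, and that
$$\varphi(f^*f)=[K:K_g]\int|u|^2d\mu.\tag{6.1}$$

If also $y_0\in Y^\circ$, the same applies to $f^*$, with the same index by unimodularity. The identity $\varphi(ff^*)=N(g)^{-\beta}\varphi(f^*f)$ then gives the scaling relation within $Y^\circ$. So the translates of $\mu|_{Y^\circ}$ glue to a measure $\mu'$ on $G_fY$ that satisfies the scaling relation. The finiteness of $F$ gives $\mu'(Y)<\infty$. By Lemma 6.1, $\mu'(Y\setminus Y^\circ)=0$.

For arbitrary $y_0$ we still have
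$$\varphi(ff^*)\le\|f\|^2\mu(Kg\,\mathrm{supp}\,u),\qquad \|f\|\le[K:K_g]\,\|u\|_\infty .$$
Together with (6.1), this gives $\mu(B)\le C\mu(KgB)=C\mu'(KgB)$ for small compact $K_g$-invariant sets $B$. The set $KgB$ is a finite union of translates of $B$. Hence $\mu(Y\setminus Y^\circ)=0$, and $\mu=\mu'|_Y$. $\square$

*Proof of Theorem 3.3.* Let $\varphi$ be a KMS$_\beta$ state with measure $\mu$. On compactly supported observables, $\varphi$ is a complex Radon measure in $(g,y)$. For $h\in C_c(K\backslash Y)$ we have
$$\varphi(hf)=\varphi(fh),\qquad |\varphi(fh)|\le\|f\|\,\mu(|h|^2)^{1/2}.$$
The first relation shows that this measure is carried by the pairs with $gy\in Ky$. The second shows that it vanishes over $\mu$-null sets. By Lemmas 6.1 and 6.2, it is carried by the classes of pairs $(z,y)$ with $z\in Z_0$ and $zy=y$.

Suppose $\varphi$ is extremal, hence factorial. Invariant bounded Borel functions on $Y$ act centrally in the GNS representation. So $\mu$ is ergodic and lies over a family $O$.

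For $z\in Z_O$, let $u_z$ be the multiplier given by the characteristic function of $Kz$. Observables vanishing over the closed invariant set where $zy=y$ act as zero in the GNS representation. Over that set, $u_z$ is a central unitary. It therefore acts as a scalar $\eta(z)$, with $\eta\in\hat Z_O$. This gives (3.3).

Conversely, let $\mu$ be ergodic over $O$, and let $\eta\in\hat Z_O$. The integrand of (3.3) is a limit of vector states of $\pi_y$, obtained by restricting $\bar\eta$ to Følner sets of the abelian group $Z_O/(Z_O\cap K)$. So (3.3) defines a state on $A$. Since $z\in Z_O$ acts trivially almost everywhere, $N(z)^\beta=1$. The KMS condition then follows from the change of variables
$$\int\sum_{h\in K\backslash G_f}\alpha(h,y)\,d\mu=\int\sum_{h\in K\backslash G_f}N(h)^{-\beta}\alpha(h^{-1},hy)\,d\mu .$$

Suppose this state is an average of two KMS$_\beta$ states. By ergodicity both have measure $\mu$. Since $|\eta(z)|=1$, both take the value $\eta(z)$ on $u_z$. So both are given by (3.3), and the state is extremal.

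Thus the extremal states correspond bijectively to the pairs $(\mu,\eta)$. With Section 5, this proves 1) and 2). Part 3) follows from Lemma 6.2, Proposition 4.2, and the fact that $G$ is always stable and reduced. $\square$

## 7. The $\mathrm{GL}_2$-system and a system with cusp phases

**Corollary 7.1.** The extremal KMS$_\beta$ states of the $\mathrm{GL}_2$-system are as listed in the Introduction.

*Proof.* There are three kinds of orbits in $M_2(\mathbb Q_p)$.

- The orbit $\{0\}$ is admissible exactly for $\beta=0$.
- The rank one matrices with a given kernel form an orbit $\mathbb Q_p^2\setminus\{0\}$. Lebesgue measure makes it admissible for $\beta=1$. No other exponent is possible, because the determinant is surjective on the stabilizer.
- The orbit $G_p$ is admissible exactly when $\int_{R_p}|\det g|^\beta d^\times g$ converges, that is, for $\beta>1$.

For $\beta=0,1$, the factor $\mathrm{SL}_2$ is absorbed and $\mathcal N_O\supset G_f$. So $P=G$, and $\mathcal Y_{O,G}$ is a point. At $\beta=0$ there is one family, and $Z_O=\mathbb Q^*$. At $\beta=1$ the families are indexed by $\prod_p\mathbb P^1(\mathbb Q_p)=\mathbb P^1(\mathbb A_f)$, and $Z_O=1$.

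For $\beta>1$ there is one family. The probability that $g_p\in\mathrm{GL}_2(\mathbb Z_p)$ is $(1-p^{-\beta})(1-p^{1-\beta})$. The probability that $\det g_p$ has valuation one is asymptotic to $p^{1-\beta}$.

If $\beta>2$, then $\mathrm{SL}_2$ is frozen, so the Borel subgroup is not reduced. Also $\Xi^\perp=1$, so $\mathcal Y_{O,G}=\mathrm{Sh}$.

If $1<\beta\le2$, then $\mathrm{SL}_2$ is molten and the Borel subgroup is not stable. Here $\Pi=\hat{\mathbb Z}^*$, and Dirichlet's theorem gives $\Xi=1$. So $\mathcal Y_{O,G}$ is a point. $\square$

We finish by showing that proper parabolic subgroups do occur in Theorem 3.3.

Let $V_1$ be a rational quadratic space of signature $(2,5)$; it is isotropic over $\mathbb Q$. Let $E$ be an imaginary quadratic field. Put
$$G=\mathrm{SO}(V_1)\times\{(g,t)\in\mathrm{GL}_2\times\mathrm{Res}_{E/\mathbb Q}\mathbb G_m:\det g=t\bar t\}.$$
The orthogonal, modular and CM Shimura data combine to give a Shimura datum for $G$. The group acts faithfully on $V=(V_1\otimes\mathbb Q^2)\oplus E$ and contains the homotheties. Take $\Lambda=(\Lambda_1\otimes\mathbb Z^2)\oplus\mathcal O_E$ and $\chi=\det g$, so that $\det_V=\chi^8$.

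**Proposition 7.2.** At $\beta=5/2$ this system has cusp phases. The image of each of the states constructed below on $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$ is carried by countably many closed horocycles.

*Proof.* Take a rational cocharacter of $\mathrm{SO}(V_1)$ with weights $-1,0,\dots,0,1$, and multiply it by the homotheties. The limit at zero is an idempotent $((v_0\otimes\phi)\otimes1,\,0)$. Here $v_0$ is isotropic and $\phi$ is a linear form, which we take to be primitive on $\Lambda_1$. Hence $M(\mathbb Q_p)$ contains all the points
$$x(v,m)=((v\otimes\phi)\otimes m,\ 0),\qquad v\ne0\text{ isotropic},\quad m\in\mathrm{GL}_2(\mathbb Q_p),$$
where $x(av,a^{-1}m)=x(v,m)$. By Witt's theorem, the $G_p$-orbits on this set are distinguished by the class of $\det m$ modulo norms from $E_p^*$.

The Leray measure $dv$ on the isotropic cone is homogeneous of degree $5$. So $dv\cdot|\det m|^{5/2}d^\times m$ descends to the set of these points, and it is scaled by $|\chi|^{5/2}$. On $R_p$ we may take $v$ primitive and $m\in M_2(\mathbb Z_p)$, so the mass of $R_p$ is finite. All these orbits are therefore admissible for $\beta=5/2$. The orthogonal factor is absorbed, and $\mathrm{SL}_2$ is not.

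Choose an infinite set $\mathcal S$ of inert primes with $\sum_{p\in\mathcal S}1/p<\infty$. For $p\notin\mathcal S$, let $O_p$ be the orbit on which $\det m$ is a norm. For $p\in\mathcal S$, let it be the orbit on which $\det m$ has odd valuation.

For $p\notin\mathcal S$, we have $m\in\mathrm{GL}_2(\mathbb Z_p)$ with probability $1-O(p^{-3/2})$. For $p\in\mathcal S$, the valuation of $\det m$ is one with probability $1-O(p^{-3})$. In that event the coset $\mathrm{GL}_2(\mathbb Z_p)m$ is uniformly distributed among the $p+1$ cosets of
$$\begin{pmatrix}1&b\\0&p\end{pmatrix}\quad(0\le b<p),\qquad\begin{pmatrix}p&0\\0&1\end{pmatrix}.$$

Let $P$ be the preimage in $G$ of the upper triangular subgroup of $\mathrm{GL}_2$. Since $\mathcal S$ is infinite, $\mathrm{SL}_2$ is molten, and so $P$ is reduced. The first $p$ cosets have the same height. Since $\sum_{p\in\mathcal S}1/(p+1)<\infty$, the group $P$ is stable. Theorem 3.3 now gives extremal states attached to $(O,P)$.

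In such a state, the height of $\omega h$ differs from a constant by a finite integral combination of the numbers $\log p$. It thus takes only countably many values, and each value gives a closed horocycle. $\square$

The same family $O$ also carries the states with $P=G$, whose image on the modular curve is the hyperbolic area. At a single temperature, and over the same local orbits, the modular factor can therefore be either molten or condensed along its cusp.

## References

[Ab] I. Abouamal, *Bost–Connes–Marcolli system for the Siegel modular variety*, arXiv:2211.07778.

[BT] A. Borel, J. Tits, *Éléments unipotents et sous-groupes paraboliques de groupes réductifs I*, Invent. Math. 12 (1971).

[CM] A. Connes, M. Marcolli, *From physics to number theory via noncommutative geometry, Part I*, arXiv:math/0404128.

[Cs] I. Csiszár, *On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups*, Z. Wahrsch. Verw. Gebiete 5 (1966).

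[De] P. Deligne, *Variétés de Shimura*, Proc. Sympos. Pure Math. 33, Part 2 (1979).

[GMO] A. Gorodnik, F. Maucourant, H. Oh, *Manin's and Peyre's conjectures on rational points and adelic mixing*, Ann. Sci. ÉNS 41 (2008). Numbering as in arXiv:math/0601127.

[GS] G. Greschonig, K. Schmidt, *Ergodic decomposition of quasi-invariant probability measures*, Colloq. Math. 84/85 (2000).

[HP] E. Ha, F. Paugam, *Bost–Connes–Marcolli systems for Shimura varieties I*, arXiv:math/0507101.

[LLN] M. Laca, N. Larsen, S. Neshveyev, *Phase transition in the Connes–Marcolli $\mathrm{GL}_2$-system*, J. Noncommut. Geom. 1 (2007), 397–430.

[N1] S. Neshveyev, *Von Neumann algebras arising from Bost–Connes type systems*, arXiv:0907.1456.

[N2] S. Neshveyev, *KMS states on the $C^*$-algebras of non-principal groupoids*, J. Operator Theory 70 (2013).

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

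[Ra] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[S1] N. Shah, *Uniformly distributed orbits of certain flows on homogeneous spaces*, Math. Ann. 289 (1991).

[S2] N. Shah, *Limit distributions of polynomial trajectories on homogeneous spaces*, Duke Math. J. 75 (1994).

[Sn] Y. Shen, *The $\mathrm{GL}_n$-Connes–Marcolli systems*, arXiv:1609.08727.

[Zi] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
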